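# Affine Pavings of Quiver Flag Varieties of Type Ã

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $Q$ be a quiver whose underlying graph is a cycle, with $k$ arrows pointing one way round and $l$ the other. We show that if $\min(k,l)\le 1$, then every flag variety of every representation of $Q$ has an affine paving. This includes the Kronecker quiver. For arbitrary $k$ and $l$ we prove the same under a condition on the band summands alone: for each eigenvalue, either there is only one such summand or all of them have length at most two. For sums of strings of one sign we describe the cells and their dimensions explicitly. The results hold in every characteristic.

# 1 Introduction

N. Spaltenstein [Sp] showed that the variety of complete flags stable under a nilpotent endomorphism is paved by affine spaces. C. De Concini, G. Lusztig and C. Procesi [DLP] studied such pavings for other groups by means of torus actions. If the endomorphism is replaced by a representation $M$ of a quiver, one obtains the varieties of flags of subrepresentations of $M$. They are the fibres of the maps from which G. Lusztig [Lu] constructs the canonical basis. Their numbers of points over finite fields are the coefficients of monomials in the Hall algebra.

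M. Reineke [Re] showed that every projective variety is a quiver Grassmannian, so pavings can only be expected for special quivers. The natural candidates are the Dynkin and extended Dynkin quivers. G. Cerulli Irelli, F. Esposito, H. Franzen and M. Reineke [CEFR] paved the quiver Grassmannians of Dynkin quivers, and those of indecomposable representations of extended Dynkin quivers. R. Maksimau [Ma] paved the flag varieties in types $A$ and $D$. X. Zhou [Zh] treated flags for all Dynkin quivers and for indecomposable representations in types $\widetilde A$ and $\widetilde D$.

For a Dynkin quiver it is enough to consider indecomposables, since these can be ordered so that extensions go in one direction only. For an extended Dynkin quiver this reduction fails, because summands in the same tube may have extensions in both directions. The oriented cycle is understood: J. Sauter [Sa] paved the complete flag varieties of its nilpotent representations, and J. N. Eberhardt and C. Stroppel [ES, Theorem 6.3] the strict partial ones. To our knowledge, there was no acyclic extended Dynkin quiver for which all flag varieties were known to have affine pavings.

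The main aim of this paper is to settle this problem for the quivers of type $\widetilde A_{k,1}$, the first of which is the Kronecker quiver. For the other orientations of a cycle we allow arbitrary preprojective and preinjective summands and arbitrary summands in the non-homogeneous tubes. In the homogeneous tubes our result is only partial. We do not treat several summands in one such tube when one of them has length at least three, and we do not treat types $\widetilde D$ and $\widetilde E$.

The flag varieties are in general singular and reducible, so the theorem of A. Białynicki-Birula does not apply to them directly. We apply it to the smooth variety lying over a transversal slice to the orbit of $M$. Contracting actions on slices go back to P. Slodowy [Sl], and the description of a central fibre as a union of repelling sets is the one used by H. Nakajima [Na] for quiver varieties. Torus actions on strings were used by G. Cerulli Irelli [CI] to compute Euler characteristics. Our observation is that measuring degrees from the left end of each string makes all weights on $\operatorname{Ext}^1(M,M)$ positive, provided that all left ends are of the same kind.

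For bands we cut the cycle open. The resulting maps resemble Bott–Samelson resolutions, whose fibres were paved by S. Gaussent [Ga].

### Outline

In section 2 we fix notation and state the main theorems. In section 3 we prove two paving criteria, valid for any quiver. We apply them to strings in section 4. In section 5 we treat bands and prove the main theorems, and we end with an example.

# 2 Preliminaries

*Well begun is half done.* (Proverb)

## 2.1 Representations of Quivers

Let $K$ be an algebraically closed field and $Q$ a finite quiver. Representations are finite dimensional and need not be nilpotent. For representations $X$ and $Y$ set

$$C^0(X,Y)=\bigoplus_{i}\operatorname{Hom}_K(X_i,Y_i),\qquad C^1(X,Y)=\bigoplus_{\alpha\colon i\to j}\operatorname{Hom}_K(X_i,Y_j).$$

The map

$$\partial\colon C^0(X,Y)\to C^1(X,Y),\qquad (\partial h)_\alpha=Y_\alpha h_i-h_jX_\alpha,$$

has kernel $\operatorname{Hom}(X,Y)$ and cokernel $\operatorname{Ext}^1(X,Y)$.

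We regard $M$ as a point of $\operatorname{Rep}=C^1(M,M)$, on which $G=\prod_i \operatorname{GL}(M_i)$ acts by conjugation. Up to sign, $\partial$ is the differential of the orbit map.

## 2.2 Quiver Flags and Pavings

Let $\mathbf d=(d^0=0\le d^1\le\dots\le d^\nu=\underline{\dim}\,M)$ be a sequence of dimension vectors. Denote by $\operatorname{Fl}_{\mathbf d}$ the variety of flags $\mathbf U=(U^0\subset\dots\subset U^\nu)$ of graded subspaces of $M$ with $\underline{\dim}\,U^t=d^t$. It is a product of partial flag varieties. The **flag variety** $\operatorname{Fl}_{\mathbf d}(M)$ is the closed subvariety, with its reduced structure, on which all $U^t$ are subrepresentations. The variety

$$\operatorname{RepFl}=\{(x,\mathbf U)\in\operatorname{Rep}\times\operatorname{Fl}_{\mathbf d}\mid x \text{ preserves }\mathbf U\}$$

is a vector bundle over $\operatorname{Fl}_{\mathbf d}$ and is therefore smooth; see S. Wolf [Wo, §5.3].

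Let $\mathbf U$ and $\mathbf V$ be flags of the same length in $X$ and $Y$. Call a linear map **filtered** if it sends $U^t$ into $V^t$ for all $t$. Let $\overline C{}^{\,j}(\mathbf U,\mathbf V)$ be the quotient of $C^j(X,Y)$ by the tuples of filtered maps. If both flags consist of subrepresentations, then $\partial$ induces a map $\overline\partial\colon\overline C{}^0\to\overline C{}^1$.

A finite partition of a variety is **filtrable** if its parts can be ordered so that the union of the first $m$ parts is closed for every $m$. An **affine paving** is a filtrable partition into affine spaces, called cells. We call $M$ **paved** if $\operatorname{Fl}_{\mathbf d}(M)$ has an affine paving for every $\mathbf d$.

## 2.3 Torus Actions

Let $\mathbb G_m$ act on a smooth quasi-projective variety $Y$. For a fixed point $y$ set

$$Y_y^+=\{z\mid \lim_{t\to0}t\cdot z=y\},\qquad Y_y^-=\{z\mid \lim_{t\to\infty}t\cdot z=y\}.$$

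**Theorem 2.1** ([BB]). *If $y$ is an isolated fixed point, then $Y_y^+$ and $Y_y^-$ are locally closed. They are equivariantly isomorphic to the sums $(T_yY)_{>0}$ and $(T_yY)_{<0}$ of the positive and the negative weight spaces, respectively.*

**Lemma 2.2.** *Let $Y'\subset Y$ be a stable projective subvariety with finitely many fixed points. Then the sets $Y'\cap Y_y^-$ form a filtrable partition of $Y'$, and so do the sets $Y'\cap Y_y^+$.*

*Proof.* By H. Sumihiro [Su], $Y$ embeds equivariantly in $\mathbb P(V)$ for a representation $V$ of $\mathbb G_m$. Filter $Y'$ by the closed sets $Y'\cap\mathbb P(V_{\le m})$. On the difference of two consecutive terms, the limit at infinity is the projection to $\mathbb P(V_m)$. This is a morphism with finite image, so its fibres are open and closed in the difference. For the second claim invert the action. ∎

## 2.4 Strings and Bands

A quiver of type $\widetilde A$ has vertices $\mathbb Z/n$, where $n\ge1$, and one arrow $\alpha_i$ between $i$ and $i+1$ for each $i$. We call $\alpha_i$ **forward** if it goes from $i$ to $i+1$ and **backward** otherwise. For $n=1$ the loop counts as forward. If there are $k$ forward and $l$ backward arrows, the quiver is of type $\widetilde A_{k,l}$.

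Let $\widehat Q$ be the quiver with vertices $\mathbb Z$ in which the edge $\{m,m+1\}$ is oriented like $\alpha_{m\bmod n}$. For an interval $[a,b]\subset\mathbb Z$, the **string** $S[a,b]$ has a basis $v_a,\dots,v_b$, with $v_m$ lying at the vertex $m\bmod n$. Each arrow $m\to m'$ of $\widehat Q$ inside $[a,b]$ sends $v_m$ to $v_{m'}$, and all other matrix entries are zero. We call the string **positive** if the edge $\{a-1,a\}$ is forward and **negative** otherwise.

Let $E$ be a vector space and $g\in\operatorname{GL}(E)$. The representation $B(g)$ has $E$ at each vertex and the identity on $\alpha_0,\dots,\alpha_{n-2}$. On $\alpha_{n-1}$ it has $g^{-1}$ if this arrow is forward and $g$ if it is backward. If $g$ is a Jordan block of size $m$ with eigenvalue $\lambda$, we call $B(g)$ a **band** of length $m$ and eigenvalue $\lambda$.

Every representation of $Q$ is a direct sum of strings and bands [DF].

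## 2.5 Main Theorems

**Theorem 1.** *Let $Q$ be of type $\widetilde A_{k,l}$ with $\min(k,l)\le1$. Then every flag variety of every representation of $Q$ has an affine paving.*

*Proof.* This is theorem 5.6. ∎

**Theorem 2.** *Let $Q$ be of type $\widetilde A$, with any orientation, and let $M$ be a representation of $Q$. Assume for each $\lambda$ that $M$ has at most one band summand with eigenvalue $\lambda$, or that all these summands have length at most two. Then every flag variety of $M$ has an affine paving.*

*Proof.* This is theorem 5.5. ∎

For sums of strings of one sign, theorem 4.3 lists the cells and their dimensions.

# 3 Geometry of Quiver Flag Varieties

*All roads lead to Rome.* (Proverb)

In this section $Q$ is an arbitrary quiver.

## 3.1 Direct Sums

The following reduction is well known, see [CEFR] and [Ma]. We include the proof.

**Lemma 3.1.** *If $X$ and $Y$ are paved and $\operatorname{Ext}^1(X,Y)=0$, then $X\oplus Y$ is paved.*

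*Proof.* Partition the flags $\mathbf W$ of graded subspaces of $X\oplus Y$ according to the dimension vectors of the $W^t\cap Y$. This partition is filtrable by semicontinuity. On each part, send $\mathbf W$ to $(\mathbf U,\mathbf V)$, where $\mathbf U$ is its image in $X$ and $\mathbf V=\mathbf W\cap Y$. The assignment

$$h\mapsto(1+h)(\mathbf U\oplus\mathbf V)$$

identifies the part with the vector bundle whose fibres are $\overline C{}^0(\mathbf U,\mathbf V)$.

Conjugating the arrows of $X\oplus Y$ by $1+h$ adds the off-diagonal block $\partial h$. Therefore $\mathbf W$ consists of subrepresentations if and only if $\mathbf U$ and $\mathbf V$ do and $\overline\partial h=0$.

Since $\operatorname{Ext}^1(X,Y)=0$, the map $\overline\partial$ is surjective at every point. Its kernel is thus a vector bundle over the product of a flag variety of $X$ and one of $Y$. This product has an affine paving, and the bundle is trivial on each cell by the Quillen–Suslin theorem. ∎

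## 3.2 Contracting Actions

**Lemma 3.2.** *Let $f\colon Y\to X$ be a $\mathbb G_m$-equivariant morphism of smooth quasi-projective varieties. Let $x\in X$ be a fixed point such that all weights on $T_xX$ are positive. Assume that $f^{-1}(x)$ is projective and contains only finitely many fixed points $y$. Then the sets $Y_y^-$ form an affine paving of $f^{-1}(x)$.*

*Proof.* The fixed point $x$ is isolated, and hence each $y$ is isolated in the fixed locus of $Y$. By theorem 2.1 we have $X_x^-=\{x\}$, so $Y_y^-\subset f^{-1}(x)$. These sets cover the fibre because it is projective. Now apply theorem 2.1 and lemma 2.2. ∎

Let $\mathcal B=\coprod_i\mathcal B_i$ be a basis of $M$. Choose integers $\deg v$ for $v\in\mathcal B$ and $w_\alpha$ for the arrows $\alpha$. We assign weights to the matrix units as follows.

- The unit $v\mapsto v'$ in $C^0(M,M)$ has weight $\deg v-\deg v'$.
- The unit $v\mapsto v'$ in the component $\alpha$ of $C^1(M,M)$ has weight $w_\alpha+\deg v-\deg v'$.

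If the point $M\in C^1(M,M)$ has weight zero, then $\partial$ preserves weights, so $\operatorname{Ext}^1(M,M)$ is graded.

**Definition 3.3.** These data form a **contracting grading** if $M$ has weight zero, $\deg$ is injective on each $\mathcal B_i$, and all weights of $\operatorname{Ext}^1(M,M)$ are positive.

A **labelling** of type $\mathbf d$ is a map $\tau\colon\mathcal B\to\{1,\dots,\nu\}$ such that the spaces $U^t_\tau=\langle v\mid\tau(v)\le t\rangle$ form a point of $\operatorname{Fl}_{\mathbf d}(M)$. We set $c(\tau)=c_0(\tau)-c_1(\tau)$, where

$$c_0(\tau)=\sum_i\#\{(v,v')\in\mathcal B_i\times\mathcal B_i\mid \tau(v)<\tau(v'),\ \deg v<\deg v'\},$$

$$c_1(\tau)=\sum_{\alpha\colon i\to j}\#\{(v,v')\in\mathcal B_i\times\mathcal B_j\mid \tau(v)<\tau(v'),\ w_\alpha+\deg v<\deg v'\}.$$

**Theorem 3.4.** *If $M$ has a contracting grading, then $\operatorname{Fl}_{\mathbf d}(M)$ has an affine paving with one cell of dimension $c(\tau)$ for each labelling $\tau$ of type $\mathbf d$.*

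*Proof.* Define $\rho(t)\in G$ by $\rho(t)v=t^{-\deg v}v$. Let $\mathbb G_m$ act on flags through $\rho$, and on $\operatorname{Rep}$ by

$$(t\cdot x)_\alpha=t^{w_\alpha}\rho(t)\,x_\alpha\,\rho(t)^{-1}.$$

This action has the weights given above, fixes $M$ and preserves $\operatorname{RepFl}$. Choose a graded complement $N$ to the image of $\partial$ in $\operatorname{Rep}$ and set $\Sigma=M+N$. Since $N\cong\operatorname{Ext}^1(M,M)$, the action contracts $\Sigma$ to $M$.

The map $G\times\Sigma\to\operatorname{Rep}$ is smooth at $(1,x)$ if and only if $[\operatorname{Lie}G,x]+N=\operatorname{Rep}$. The set of these $x$ is open, stable under $\mathbb G_m$ and contains $M$, so it is all of $\Sigma$. By $G$-equivariance the map is smooth everywhere.

Let $\widetilde\Sigma$ be the scheme-theoretic preimage of $\Sigma$ in $\operatorname{RepFl}$. Then

$$G\times\widetilde\Sigma\cong(G\times\Sigma)\times_{\operatorname{Rep}}\operatorname{RepFl}$$

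is smooth over $\operatorname{RepFl}$. Hence $\widetilde\Sigma$ is smooth.

The reduced fibre of $\widetilde\Sigma\to\Sigma$ over $M$ is $\operatorname{Fl}_{\mathbf d}(M)$. Since $\deg$ is injective on each $\mathcal B_i$, its fixed points are the flags $\mathbf U_\tau$. Lemma 3.2 now gives the paving.

It remains to compute dimensions. At the point $(M,\mathbf U_\tau)$, the image of $T\operatorname{RepFl}$ in $\operatorname{Rep}$ contains the image of $\partial$. This gives an exact sequence

$$0\to T\widetilde\Sigma\to T\operatorname{RepFl}\to\operatorname{Rep}/N\to0.$$

The middle term is an extension of $\overline C{}^0(\mathbf U_\tau,\mathbf U_\tau)$ by the filtered part of $\operatorname{Rep}$. Therefore, as characters,

$$T\widetilde\Sigma=\overline C{}^0(\mathbf U_\tau,\mathbf U_\tau)-\overline C{}^1(\mathbf U_\tau,\mathbf U_\tau)+N.$$

The negative parts of the three terms have dimensions $c_0(\tau)$, $c_1(\tau)$ and $0$. ∎

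# 4 String Case

*How long is a piece of string?* (Saying)

From now on $Q$ is of type $\widetilde A$.

## 4.1 Extensions

Let $I=[a,b]$ and $J=[a',b']$. Denote by $\partial_{I,J}$ the map $\partial$ for the interval representations of $\widehat Q$ supported on $I$ and $J$. Its source has one coordinate $h_m$ for each $m\in I\cap J$. Its target has one coordinate for each arrow of $\widehat Q$ starting in $I$ and ending in $J$. Sorting matrix units by their lifts to $\widehat Q$ shows that the map $\partial$ for the pair $(S[a,b],S[a',b'])$ is

$$\bigoplus_{j\in\mathbb Z}\partial_{I,\,J+jn}.\tag{4.1}$$

**Lemma 4.1.** *If $\partial_{I,J}$ is not surjective, then either $S[a',b']$ is positive and $a<a'$, or $S[a,b]$ is negative and $a'<a$.*

*Proof.* Consider an arrow from $I$ to $J$ on the edge $\{m,m+1\}$. The corresponding coordinate of $\partial h$ involves only $h_m$ and $h_{m+1}$. If $m\in I\cap J$, then $h_m$ occurs with coefficient $\pm1$. If this holds for all such arrows, we can solve $\partial h=\xi$ from right to left, for any $\xi$.

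So there is such an arrow with $m\notin I\cap J$. If it is forward, then $m\in I$, $m\notin J$ and $m+1\in J$. Hence $a\le m<m+1=a'$, and $S[a',b']$ is positive. If it is backward, then $m\in J$, $m\notin I$ and $m+1\in I$. Hence $a'\le m<m+1=a$, and $S[a,b]$ is negative. ∎

Write an arbitrary representation as

$$M=M^+\oplus B(g_1)\oplus\dots\oplus B(g_u)\oplus M^-.\tag{4.2}$$

Here $M^+$ is a sum of positive strings and $M^-$ is a sum of negative strings. Each $g_j$ has a single eigenvalue, and these eigenvalues are distinct.

**Proposition 4.2.** *If each of the $u+2$ terms in (4.2) is paved, then $M$ is paved.*

*Proof.* By lemma 3.1 it is enough to show that $\operatorname{Ext}^1(X,Y)=0$ whenever $X$ precedes $Y$ in (4.2). For $X=M^+$ and $Y=M^-$ this follows from lemma 4.1 and (4.1).

Let $X=S[a,b]$ be positive and $Y=B(g)$. The source of $\partial$ has one copy of $E$ for each $m\in[a,b]$, and the target has one for each arrow of $\widehat Q$ starting in $[a,b]$. The edge $\{a-1,a\}$ is not such an arrow, so each of these arrows has its left end in $[a,b]$. All maps of $B(g)$ are invertible, and we can again solve from right to left. The case $X=B(g)$, with $Y$ a negative string, is the same, using the arrows ending in the interval.

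Finally, $\operatorname{Hom}(B(g_i),B(g_j))=0$ for $i\ne j$, since a homomorphism gives an intertwiner of $g_i$ and $g_j$. Here $C^0$ and $C^1$ have the same dimension, so $\partial$ is bijective. ∎

## 4.2 Cells

Let $M=\bigoplus_{s=0}^{r-1}S[a_s,b_s]$, with basis vectors $v_{s,m}$. Assume that all summands are positive, in which case we set $\varepsilon=1$, or that all are negative, in which case we set $\varepsilon=-1$. Define

$$\deg v_{s,m}=\varepsilon\big(r(m-a_s)+s\big),\qquad w_\alpha=\begin{cases}\varepsilon r&\text{if $\alpha$ is forward,}\\-\varepsilon r&\text{if $\alpha$ is backward.}\end{cases}\tag{4.3}$$

**Theorem 4.3.** *The grading (4.3) is contracting. Hence $\operatorname{Fl}_{\mathbf d}(M)$ has an affine paving with one cell of dimension $c(\tau)$ for each labelling $\tau$ of type $\mathbf d$.*

*Proof.* Along a string, a forward arrow changes the degree by $\varepsilon r$ and a backward arrow changes it by $-\varepsilon r$. So $M$ has weight zero. The residue of $\deg v_{s,m}$ modulo $r$ determines $s$, and then the degree determines $m$. So $\deg$ is injective.

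Consider the summand of (4.1) belonging to $I=[a_s,b_s]$ and a translate $J=[a',b']$ of $[a_{s'},b_{s'}]$. Its source and target are homogeneous of weight

$$\varepsilon\big(r(a'-a_s)+s-s'\big).$$

If its cokernel is non-zero, then $\varepsilon(a'-a_s)\ge1$ by lemma 4.1. Since $|s-s'|<r$, the weight is positive. The second claim follows from theorem 3.4. ∎

Together with proposition 4.2 we obtain the following.

**Corollary 4.4.** *Every direct sum of strings is paved.*

We also obtain a formula for the coefficients of monomials in the Hall algebra.

**Corollary 4.5.** *Let $M$ be as in theorem 4.3, considered over $\mathbb F_q$. The number of its flags of subrepresentations of type $\mathbf d$ is $\sum_\tau q^{c(\tau)}$.*

*Proof.* Take $K=\overline{\mathbb F}_q$. The action on flags and its fixed points are defined over $\mathbb F_q$, so each cell is stable under Frobenius. By the Grothendieck–Lefschetz trace formula, a form of $\mathbb A^c$ over $\mathbb F_q$ has $q^c$ points. ∎

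# 5 Band Case

*What goes around comes around.* (Proverb)

## 5.1 Cutting the Cycle

Let $Q'$ be the full subquiver of $\widehat Q$ on $0,\dots,n$. Let $M'$ be its representation with $E$ at each vertex and the identity on each arrow. Lift $\mathbf d$ to $Q'$, giving the vertices $0$ and $n$ the same dimensions, and set $Z=\operatorname{Fl}_{\mathbf d}(M')$.

Since $\operatorname{Ext}^1(M',M')=0$, the slice in the proof of theorem 3.4 is a point for $M'$. The smoothness argument given there shows that $Z$ is smooth. The group $\operatorname{GL}(E)$ acts diagonally on $Z$.

Let $X$ be the variety of flags in $E$ of the type prescribed at the vertex $0$. Taking the flags at $0$ and at $n$ gives equivariant maps $f_0,f_n\colon Z\to X$, and

$$\operatorname{Fl}_{\mathbf d}(B(g))\cong\{z\in Z\mid f_n(z)=g\,f_0(z)\}.\tag{5.1}$$

**Lemma 5.1.** *Every fibre of $(f_0,f_n)\colon Z\to X\times X$ has an affine paving.*

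*Proof.* Let $F,F'\in X$. The map $f_0$ is Zariski locally trivial, so $f_0^{-1}(F)$ is smooth and projective. Choose a basis of $E$ adapted to both flags. Then choose a diagonal one-parameter subgroup with distinct weights on $E$ and positive weights on $T_{F'}X$. It acts on $f_0^{-1}(F)$ with finitely many fixed points. Apply lemma 3.2 to $f_n\colon f_0^{-1}(F)\to X$ at $F'$. ∎

## 5.2 Bands of Length at Most Two

Let a group $H$ act on a variety. Call an affine paving **$H$-trivial** if every cell $C$ has a point $c_0$ and a morphism $s\colon C\to H$ with $s(c)c_0=c$ for all $c\in C$. For example, the Schubert cells of a Borel subgroup $B$ form a $B$-trivial paving of any partial flag variety.

Let $\pi\colon Y\to Y'$ be $H$-equivariant and let $Y'$ have an $H$-trivial paving. Then $(c,y)\mapsto s(c)y$ is an isomorphism

$$C\times\pi^{-1}(c_0)\cong\pi^{-1}(C).\tag{5.2}$$

So $Y$ has an affine paving if the fibres of $\pi$ have one. If the paving of each fibre is trivial for the stabiliser of its base point, then the resulting paving of $Y$ is $H$-trivial.

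**Lemma 5.2.** *Let $e\in\operatorname{End}(E)$ with $e^2=0$, and let $H$ be its centraliser in $\operatorname{GL}(E)$. Then $X$ has an $H$-trivial paving.*

*Proof.* Write $E=E_1\oplus E_2\oplus E_3$ with $E_1=\operatorname{Im}e$ and $E_1\oplus E_2=\operatorname{Ker}e$. Identify $E_3$ with $E_1$ by means of $e$. Let $P$ be the stabiliser of $\operatorname{Im}e\subset\operatorname{Ker}e$ and $U$ its unipotent radical. Then $H$ is generated by $U$ and the block diagonal matrices $\operatorname{diag}(x,y,x)$.

The $P$-orbits form a filtrable partition of $X$. Let $O$ be one of them. Taking associated graded flags gives an $H$-equivariant map

$$O\to X_1\times X_2\times X_3,$$

where $X_j$ is a partial flag variety of $E_j$.

Products of Schubert cells give an $H$-trivial paving of $X_1\times X_2$. The stabiliser of a point of $X_1\times X_2$ contains a Borel subgroup of $\operatorname{GL}(E_1)$, acting on $X_3$. By (5.2), $X_1\times X_2\times X_3$ has an $H$-trivial paving.

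Each fibre in $O$ is the $U$-orbit of a flag $F$ which is a coordinate flag for a basis adapted to $E_1,E_2,E_3$. The product of the root subgroups of $U$ not fixing $F$ maps isomorphically onto this orbit. So the fibre is a single $U$-trivial cell, and we apply (5.2) again. ∎

**Proposition 5.3.** *If $(g-\lambda)^2=0$, then $B(g)$ is paved.*

*Proof.* The map $f_0\colon\operatorname{Fl}_{\mathbf d}(B(g))\to X$ is equivariant for the centraliser of $g$. Its fibre over $F$ is the fibre of $(f_0,f_n)$ over $(F,gF)$. The claim follows from lemmas 5.1 and 5.2 and from (5.2). ∎

## 5.3 A Single Band

Indecomposable representations are considered in [Zh]. We give an independent proof for the case we need.

We use the following fact repeatedly. Let $\phi$ be a $\mathbb G_m$-equivariant morphism between representations with positive weights. Then its component of weight $h$ has the form

$$\phi(x)_h=d\phi_0(x_h)+(\text{a polynomial in }x_1,\dots,x_{h-1}).\tag{5.3}$$

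In particular, $\phi$ is an isomorphism if $d\phi_0$ is.

**Proposition 5.4.** *If $g$ is a single Jordan block, then $B(g)$ is paved.*

*Proof.* Scalars act trivially on $X$, so we may assume that $g=1+e$, where $e$ is the upper triangular nilpotent Jordan block. Let $\mathfrak n=\bigoplus_{h\ge1}\mathfrak n_h$ be the space of strictly upper triangular matrices, with $\mathfrak n_h$ the $h$-th superdiagonal. Let $\mathbb G_m$ act through $\operatorname{diag}(t^{-1},t^{-2},\dots)$, so that $\mathfrak n_h$ has weight $h$. The kernel of $[e,-]$ on $\mathfrak n_{h-1}$ is $Ke^{h-1}$. Counting dimensions gives

$$[e,\mathfrak n_{h-1}]=\mathfrak n_h\qquad\text{for }h\ge2.\tag{5.4}$$

The action on $Z$ has finitely many fixed points $z$. The cells $C=Z_z^+$ form a filtrable partition and are stable under $1+\mathfrak n$. It is therefore enough to show that the equation in (5.1) defines an affine space in each cell where it has a solution.

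Fix such a cell. Taking limits gives $f_0(z)=f_n(z)=:F$, so $f_0$ and $f_n$ map $C$ into the Schubert cell $(1+\mathfrak n)F$. By theorem 2.1 we identify $C$ with $T=T_zC$, and the Schubert cell with its tangent space $W$ at $F$. We do this equivariantly and with identity differentials. The space $W$ is a quotient of $\mathfrak n$, and we write $\overline y$ for the class of $y\in\mathfrak n$. Set

$$\ell=df_n-df_0\colon T\to W.$$

Let $\mathfrak n''\subset\mathfrak n$ consist of the matrices preserving all flags of $z$. This is the kernel of the differential $\mathfrak n\to T$ of the orbit map. Choose a graded complement $\mathfrak n'$ to $\mathfrak n''$ in $\mathfrak n$, and a graded complement $T'$ to the image of $\mathfrak n$ in $T$. By (5.3), the map

$$\mathfrak n'\times T'\to C,\qquad(v,c)\mapsto(1+v)c,$$

is an isomorphism. In these coordinates the equation reads

$$f_n(c)=(1+y)f_0(c),\qquad y=(1+v)^{-1}e(1+v).$$

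We have $y_1=e$. For $h\ge2$, the difference $y_h-[e,v_{h-1}]$ is a polynomial in $v_1,\dots,v_{h-2}$. Apply (5.3) to $f_0$, to $f_n$ and to the action $\mathfrak n\times W\to W$. The components of the equation become

$$\ell(c_1)=\overline e,\tag{5.5}$$

$$\ell(c_h)-\overline{[e,v_{h-1}]}=P_h(c_1,\dots,c_{h-1},v_1,\dots,v_{h-2})\qquad(h\ge2),\tag{5.6}$$

for certain polynomial maps $P_h$. Equation (5.5) is affine linear, and by assumption it has a solution $c_1$.

We claim that the left hand side of (5.6) is a surjective linear map $T'_h\oplus\mathfrak n'_{h-1}\to W_h$. The map $\ell$ vanishes on the image of $\mathfrak n$, so $\ell(T'_h)=\ell(T_h)$. The group $1+\mathfrak n''$ fixes $z$, so $\mathfrak n''$ acts on $T$ and $W$, and $\ell$ commutes with this action. For $\xi\in\mathfrak n''_{h-1}$ we obtain

$$\overline{[\xi,e]}=\xi\cdot\ell(c_1)=\ell(\xi\cdot c_1)\in\ell(T'_h).$$

Together with (5.4) this proves the claim.

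We now solve (5.6) for $h=2,3,\dots$ in turn. At each step the set of solutions is the product of the previous one with the kernel of a fixed surjective linear map. Hence it is an affine space. ∎

## 5.4 Proof of the Main Theorems

**Theorem 5.5.** *Let $M$ be as in (4.2). Assume that each $g_j$ is a single Jordan block or has only Jordan blocks of size at most two. Then $M$ is paved.*

*Proof.* The terms $M^+$ and $M^-$ are paved by theorem 4.3. The terms $B(g_j)$ are paved by propositions 5.3 and 5.4. Apply proposition 4.2. ∎

**Theorem 5.6.** *If $Q$ is of type $\widetilde A_{k,l}$ with $\min(k,l)\le1$, then every representation of $Q$ is paved.*

*Proof.* By theorem 4.3 and proposition 4.2 it is enough to treat $B(g)$, where $g-\lambda$ is nilpotent. After reversing the numbering of the vertices if necessary, we may assume that $l\le k$.

Let $l=1$. Number the vertices so that the backward arrow is $\alpha_{n-1}\colon0\to n-1$. It is parallel to the path formed by the other arrows, and this path acts on $B(g)$ as the identity. Let $M$ be obtained from $B(g)$ by replacing $g$ with $g-\lambda$. Then $M$ and $B(g)$ have the same subrepresentations, and hence the same flag varieties.

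On any direct summand of $M$, the path is invertible, and the composite of $\alpha_{n-1}$ with its inverse is nilpotent. So $M$ has no band summand. It is paved by corollary 4.4.

Let $l=0$. A subrepresentation of $B(g)$ is a chain $U_0\subset\dots\subset U_{n-1}\subset gU_0$, so it is given by a single subspace stable under $g-\lambda$. Hence each non-empty flag variety of $B(g)$ is a flag variety of a nilpotent representation of the one-loop quiver. This representation is a sum of strings, and corollary 4.4 applies with $n=1$. ∎

## 5.5 Example

Let $Q$ be the Kronecker quiver, with $\alpha_0$ forward and $\alpha_1$ backward, and let $M=S[1,4]\oplus S[1,2]$. The two summands lie in the same tube and have extensions in both directions.

There are bases $x_1,x_2,x_3$ at the source and $y_1,y_2,y_3$ at the sink such that $\alpha_1x_j=y_j$, $\alpha_0x_1=y_2$ and $\alpha_0x_2=\alpha_0x_3=0$. By (4.3), the $x_j$ have degrees $2,6,3$ and the $y_j$ have degrees $0,4,1$. Moreover $w_{\alpha_0}=2$ and $w_{\alpha_1}=-2$. For subrepresentations of dimension vector $(1,2)$ we obtain five cells.

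| $U^1_\tau$ | $c_0(\tau)$ | $c_1(\tau)$ | $c(\tau)$ |
|---|---|---|---|
| $\langle x_1,y_1,y_2\rangle$ | 3 | 1 | 2 |
| $\langle x_3,y_1,y_3\rangle$ | 3 | 1 | 2 |
| $\langle x_2,y_1,y_2\rangle$ | 1 | 0 | 1 |
| $\langle x_3,y_2,y_3\rangle$ | 1 | 0 | 1 |
| $\langle x_2,y_2,y_3\rangle$ | 0 | 0 | 0 |

We can check this directly. Identify the two spaces by $\alpha_1$. The variety consists of a line $L$ and a plane $\Pi$ in $K^3$ with $L+\alpha_0L\subset\Pi$. It is the union of the two ruled surfaces $L\subset\operatorname{Ker}\alpha_0$ and $\operatorname{Im}\alpha_0\subset\Pi$, which meet in two lines through a point. It therefore has $2(q+1)^2-(2q+1)=2q^2+2q+1$ points over $\mathbb F_q$, as the table predicts.

In type $\widetilde A$, the case we leave open is that of $B(g)$ for $k,l\ge2$, where $g$ has several Jordan blocks with the same eigenvalue and one of them has size at least three.
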